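\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\PP}{{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title[A square-root error term for maximum primitive sets]{A square-root error term for the number of maximum primitive sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n)$ count the $n$-element subsets of $\{1,\ldots,2n\}$ in which no element divides another. Liu, Pach and Palincza proved that $f(n)=\alpha^{n+o(n)}$ with $\alpha\approx1.318$, and McNew bounded the error in the exponent by $n\exp(-(1-o(1))\sqrt{\log n\log\log n})$. We obtain a power saving: $f(n)=\alpha^{n+O(n^{1/2+\delta})}$ for every $\delta>0$. We also approximate $\alpha$ within a factor $1+\varepsilon$ in $\exp(O(\varepsilon^{-1-\delta}))$ steps.

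The main step is to show that almost all of these sets have no element below $n/(\log n)^{2+o(1)}$. The same results hold for the family of all primitive subsets of $\{1,\ldots,n\}$.
\end{abstract}

\maketitle

\section{Introduction}
Many counting problems in combinatorics are first solved on a logarithmic scale, that is, up to a factor $1+o(1)$ in the exponent; see \cite{BMS,ST} for numerous examples. Finer estimates usually call for an understanding of a typical member of the family being counted. Here we prove such estimates for sets of integers with a divisibility constraint.

A set of positive integers is \emph{primitive} if none of its elements divides another. Write $g(n)$ for the number of primitive subsets of $[n]:=\{1,\ldots,n\}$. Cameron and Erd\H{o}s~\cite{CE} conjectured that $g(n)^{1/n}$ tends to a limit $\beta$, and Angelo~\cite{Angelo} proved this. The largest primitive subsets of $[2n]$ have $n$ elements; let $f(n)$ be their number. Vijay~\cite{Vijay} showed that $1.303^n\le f(n)\le1.408^n$ for large $n$. Liu, Pach and Palincza~\cite{LPP} proved that $f(n)^{1/n}$ tends to a limit $\alpha$, gave an algorithm approximating it to any precision, and found that $1.3183\le\alpha\le1.31843$. Independently, McNew~\cite{McNew} established the existence and computability of $\alpha$, together with the estimate
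\begin{equation}\label{eq-mcnew}
\log f(n)=n\log\alpha+O_\delta\Big(n\exp\big(-(1-\delta)\sqrt{\log n\log\log n}\big)\Big)
\end{equation}
for every $\delta>0$, and its analogue for $g(n)$. His theorem applies to many statistics of the divisor graph, and Davis~\cite{Davis} recently used it to count sets avoiding other divisibility patterns, with the same error term. To our knowledge \eqref{eq-mcnew} has not been improved. Its error term is $n^{1-o(1)}$, and our main result reduces this to $n^{1/2+o(1)}$.

\begin{theorem}\label{thm-main}
For every $\delta>0$,
$$\log f(n)=n\log\alpha+O_\delta(n^{1/2+\delta}).$$
Moreover, for $0<\varepsilon<1$, the constant $\alpha$ can be computed to within a factor $1+\varepsilon$ in $\exp(O_\delta(\varepsilon^{-1-\delta}))$ steps.
\end{theorem}

With the parameters specified in \cite{LPP}, the algorithm given there counts antichains in posets of size at least exponential in $1/\varepsilon$. Ours needs posets with only $O_\delta(\varepsilon^{-1-\delta})$ elements.

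\medskip
\noindent\emph{Remark 1:}
As in \cite{Angelo,LPP}, we split the problem into divisibility lattices generated by small primes. As in \cite{LPP}, we first count the sets with no small elements, and as in \cite{McNew}, we restore the small elements one at a time by a telescoping product. The earlier arguments allow each small element to contribute a constant factor. The new ingredient is Claim~\ref{cl-key}, by which an element $x$ contributes a factor of at most $1+2^{-k}$, where $k$ counts the odd primes up to $\sqrt{n/x}$ not dividing $x$. Its proof combines the FKG inequality with a reflection symmetry, two standard tools for monotone systems in statistical mechanics. It allows us to work with the primes up to $(\log n)^{2+o(1)}$ only.

\medskip
\noindent\emph{Remark 2:}
We do not claim that the exponent $1/2$ is optimal. We expect the error to be $n^{o(1)}$, but have not been able to prove this; see Section~\ref{sec-conclude}.

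\medskip
Behind Theorem~\ref{thm-main} is the following description of a typical maximum primitive set.

\begin{theorem}\label{thm-min}
Let $0<\delta<1$, and let $A$ be a uniformly random $n$-element primitive subset of $[2n]$. With probability $1-O_\delta(1/n)$,
$$\frac{n}{(\log n)^{2+\delta}}<\min A\le\frac{n}{(\log n)^{1-\delta}}.$$
\end{theorem}

The method works equally well for all primitive sets.

\begin{theorem}\label{thm-all}
For every $\delta>0$ we have $\log g(n)=n\log\beta+O_\delta(n^{1/2+\delta})$, and $\beta$ can be computed to within a factor $1+\varepsilon$ in $\exp(O_\delta(\varepsilon^{-1-\delta}))$ steps. The conclusion of Theorem~\ref{thm-min} also holds for a uniformly random primitive subset of $[n]$.
\end{theorem}

Section~\ref{sec-max} contains the proof of the asymptotic formula for $f(n)$, and Section~\ref{sec-alg} the algorithm. Theorems~\ref{thm-min} and~\ref{thm-all} are proved in Sections~\ref{sec-min} and~\ref{sec-all}. Throughout, $p$ and $q$ denote primes, $\pi$ is the prime counting function, and $\nu_q(r)$ is the exponent of $q$ in a positive rational number $r$.

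\section{Number of maximum primitive subsets of $[2n]$}\label{sec-max}

A subset $U$ of a poset is an \emph{up-set} if every element above a member of $U$ belongs to $U$. A \emph{down-set} is the complement of an up-set. For a finite poset $P$, let $I(P)$ be the number of its up-sets. Taking minimal elements shows that $I(P)$ is also the number of antichains of $P$. Subsets of a poset always carry the induced order.

\subsection{Maximum primitive sets as up-sets}
The maximum antichains of a finite poset form a distributive lattice~\cite{Dilworth}. We need an explicit description of this lattice. Put
$$\gamma_2=2,\qquad \gamma_p=p/2\quad\text{for odd }p,$$
and let $\cS$ be the set of finite products of the numbers $\gamma_p$, with repetitions allowed and including $1$. For positive rationals $a,b$, write $a\preceq b$ if $b/a\in\cS$. Since $\gamma_p\ge3/2$, this is a partial order. If $a\preceq b$, then $a\le b$ and $\nu_q(a)\le\nu_q(b)$ for every odd $q$. Note also that $\cS$ has only finitely many elements below any bound, and that their denominators are powers of $2$.

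For real $X>0$, call a set $U$ of positive integers not exceeding $X$ \emph{$X$-closed} if, whenever $u\in U$ and $b$ is a rational with $u\preceq b\le X$, we have $b\in U$. It suffices to check this for $b=\gamma_pu$. Let $V(X)$ be the set of positive integers $u\le X$ such that every rational $b$ with $u\preceq b\le X$ is an integer. Then $V(X)$ is $X$-closed, and the $X$-closed sets are exactly the up-sets of $(V(X),\preceq)$.

\begin{claim}\label{cl-bij}
There is a bijection $A\mapsto U$ from the $n$-element primitive subsets of $[2n]$ to the up-sets of $V(n)$ such that, for every $z\le n$, the set $A$ meets $[1,z]$ if and only if $U$ does. In particular, $f(n)=I(V(n))$.
\end{claim}

\begin{proof}
The $n$ chains $\{u,2u,4u,\ldots\}\cap[2n]$, with $u\le 2n$ odd, partition $[2n]$. Hence an $n$-element primitive set is a \emph{transversal}: it contains exactly one element $2^{e(u)}u$ of each chain. A transversal is primitive if and only if
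\begin{itemize}
\item[$(\dagger)$] $e(pu)<e(u)$ for all odd $u$ and all odd primes $p$ with $pu\le2n$.
\end{itemize}
To a transversal $A$ assign the set
$$U=\{2^ju:\ u\text{ odd},\ 2^ju\le n,\ j\ge e(u)\}.$$
Each chain has exactly one element above $n$. So this is a bijection from the transversals to the sets $U\subseteq[n]$ for which $x\in U$ and $2x\le n$ imply $2x\in U$. Clearly $A$ and $U$ meet $[1,z]$ for the same $z\le n$. It remains to show that $(\dagger)$ holds if and only if $U$ is $n$-closed.

Assume $(\dagger)$. Let $x=2^ju\in U$ with $u$ odd, and let $p$ be an odd prime with $px/2\le n$. Then $pu\le2n$ and $0\le e(pu)\le e(u)-1\le j-1$. Thus $px/2=2^{j-1}pu\in U$, and $U$ is $n$-closed.

Conversely, assume that $U$ is $n$-closed but $e(pu)\ge e(u)$ for some $u,p$ as in $(\dagger)$. Put $x=2^{e(u)}u$. Then $px\le2^{e(pu)}pu\le2n$, so $x\in U$ and $\gamma_px\le n$. Hence $2^{e(u)-1}pu\in U$. This means that $e(u)-1\ge e(pu)$, a contradiction.
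\end{proof}

For example, $V(8)=\{4,6,7,8\}$, where the only strict relations are $4\prec6$ and $4\prec8$. This gives $f(8)=10$.

\subsection{The contribution of small elements}
We use the FKG inequality~\cite{FKG} in the following form. Let $U$ be chosen uniformly from a nonempty family of subsets of a finite set, closed under unions and intersections. Call an event \emph{increasing} if it is preserved when $U$ is enlarged. Then any two increasing events $E_1,E_2$ satisfy $\PP(E_1\cap E_2)\ge\PP(E_1)\PP(E_2)$.

For an element $y$ of a finite poset $P$, let $\lambda(P,y)$ be the proportion of the up-sets of $P$ that contain $y$.

\begin{claim}\label{cl-fkg}
Let $U$ be a uniformly random up-set of a finite poset $P$, and let $y\in Q\subseteq P$.
\begin{enumerate}
\item[(i)] If $Q$ is a down-set and $B\subseteq P\setminus Q$, then $\PP(y\in U\mid B\subseteq U)\le\lambda(Q,y)$.
\item[(ii)] If $Q$ is an up-set, then $\lambda(Q,y)\le\lambda(P,y)$.
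\item[(iii)] If $P$ has an order-reversing involution fixing $y$, then $\lambda(P,y)=1/2$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The up-sets containing $B$ are closed under unions and intersections. Applying the FKG inequality to this family gives
$$\PP(y\in U\mid B\subseteq U)\le\PP(y\in U\mid P\setminus Q\subseteq U).$$
Conditioned on $P\setminus Q\subseteq U$, the set $U\cap Q$ is a uniformly random up-set of $Q$. So the right-hand side is $\lambda(Q,y)$.

(ii) The up-sets of $Q$ are the up-sets of $P$ contained in $Q$. The event $U\not\subseteq Q$ is increasing, so $\lambda(Q,y)=\PP(y\in U\mid U\subseteq Q)\le\PP(y\in U)$.

(iii) If $\iota$ is the involution, then $U\mapsto P\setminus\iota(U)$ interchanges the up-sets containing $y$ and those not containing $y$.
\end{proof}

For $x\in V(n)$, put $W_x=V(n)\cap(x,n]$. Let $\rho(x)$ be the probability that a uniformly random up-set of $W_x$ contains every $b\in W_x$ with $x\prec b$. Since $x$ is a minimal element of $W_x\cup\{x\}$, sorting the up-sets of this poset according to whether they contain $x$ gives
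$$I(W_x\cup\{x\})=(1+\rho(x))\,I(W_x).$$
For real $T>1$ and $X>0$, define
$$D_T(X)=V(X)\cap(X/T,X],\qquad F_T(X)=I(D_T(X)).$$
By Claim~\ref{cl-bij}, $F_T(n)$ counts the $n$-element primitive subsets of $[2n]$ whose least element exceeds $n/T$. Telescoping, we obtain
\begin{equation}\label{eq-tele}
\frac{f(n)}{F_T(n)}=\prod_{x\in V(n),\ x\le n/T}(1+\rho(x)).
\end{equation}
The next claim is the heart of the proof.

\begin{claim}\label{cl-key}
Let $x\in V(n)$, and let $k$ be the number of odd primes $q\le\sqrt{n/x}$ that do not divide $x$. Then $\rho(x)\le2^{-k}$.
\end{claim}

\begin{proof}
Let $q_1,\ldots,q_k$ be these primes, and put $y_i=\gamma_{q_i}x$. Since $x\prec y_i\le n$ and $V(n)$ is $n$-closed, we have $y_i\in W_x$. Let $U$ be a uniformly random up-set of $W_x$. Then $\rho(x)\le\PP(y_1,\ldots,y_k\in U)$, so it suffices to prove that for each $i\in[k]$,
\begin{equation}\label{eq-half}
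\PP(y_i\in U\mid y_1,\ldots,y_{i-1}\in U)\le\frac12.
\end{equation}

Fix $i$ and write $y=y_i$. Note that $y^2/x\le q_i^2x\le n$. Consider the set of rationals
$$G=\{r:\ x<r<y^2/x,\ \ \nu_{q_j}(r)=0\text{ for all }j<i\}.$$
As $q_j\nmid x$ and $q_j\ne q_i$ for $j<i$, we have $y\in G$. Therefore $\iota(r)=y^2/r$ maps $G$ to itself. This map is an involution, it fixes $y$, and it reverses $\preceq$. Put
$$Q=W_x\cap G,\qquad R=Q\cup\iota(Q).$$
Both sets are finite and contain $y$. The elements of $R$ need not be integers.

First, $Q$ is a down-set of $W_x$. Indeed, let $w\in W_x$ and $w\preceq w'\in Q$. Then $x<w\le w'<y^2/x$. Since $w$ is an integer, we also have $0\le\nu_{q_j}(w)\le\nu_{q_j}(w')=0$ for $j<i$. So $w\in Q$. Moreover, $y_j\notin Q$ for $j<i$, because $\nu_{q_j}(y_j)=1$. By Claim~\ref{cl-fkg}(i), the left-hand side of \eqref{eq-half} is at most $\lambda(Q,y)$.

Second, $Q$ is an up-set of $R$. Indeed, let $w\in Q$ and $w\preceq r\in R$. Then $r\in G$, so $x<r<n$. Since $V(n)$ is $n$-closed, $r\in W_x$, and hence $r\in Q$. By Claim~\ref{cl-fkg}(ii), $\lambda(Q,y)\le\lambda(R,y)$.

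Finally, $\iota(R)=R$, so $\lambda(R,y)=1/2$ by Claim~\ref{cl-fkg}(iii). This proves \eqref{eq-half}.
\end{proof}

An integer $x\le n$ has at most $\log_2n$ prime factors. So for $x\le n/T$ we have $k\ge\pi(\sqrt T)-1-\log_2n$ in Claim~\ref{cl-key}, and \eqref{eq-tele} yields
$$0\le\log f(n)-\log F_T(n)\le2n^2\,2^{-\pi(\sqrt T)}.$$
Let $T(n)$ be the square of the $(\lceil3\log_2n\rceil+1)$st prime. This function is nondecreasing, and Chebyshev's estimate gives $T(n)=O((\log n\log\log n)^2)$ for $n\ge3$. We have shown that
\begin{equation}\label{eq-cut}
0\le\log f(n)-\log F_T(n)\le\frac1n\qquad\text{for all }T\ge T(n).
\end{equation}

\subsection{Counting the sets with no small elements}
Fix $T>1$. Let $\Pi$ be the product of the primes $p\le2T$, and let $M$ be the set of positive integers with no prime factor above $2T$. For $\sigma>0$ put
$$\zeta_T(\sigma)=\sum_{s\in M}s^{-\sigma}=\prod_{p\le2T}(1-p^{-\sigma})^{-1}.$$
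Let $L(X)=D_T(X)\cap M$, which is empty for $X<1$.

Every positive integer is uniquely of the form $ms$ with $(m,\Pi)=1$ and $s\in M$. Here $m$ is odd, so for $\theta\in\cS$ the number $\theta ms$ is an integer if and only if $\theta s$ is. Hence $ms\in D_T(X)$ if and only if $s\in L(X/m)$. If two elements of $D_T(X)$ are comparable, then their ratio is a product of numbers $\gamma_p<T$. These have $p<2T$, so the two elements have the same $m$. Thus $D_T(X)$ is the disjoint union of the mutually incomparable sets $m\cdot L(X/m)$, and
\begin{equation}\label{eq-prod}
F_T(X)=\prod_{m\le X,\ (m,\Pi)=1}I(L(X/m)).
\end{equation}
We evaluate this product by Legendre's sieve and Rankin's trick.

\begin{claim}\label{cl-sieve}
There is a real number $c_T$ such that for all $X\ge1$ and $0<\sigma\le1$,
$$|\log F_T(X)-c_TX|\le2X^\sigma\zeta_T(\sigma)^2.$$
\end{claim}

\begin{proof}
For $s\in M$, let $s^*$ be the least element of the set consisting of $Ts$ and all non-integer rationals $b\succeq s$. Then $s^*>s$, and $s\in L(X)$ if and only if $s\le X<s^*$. So, as $X$ increases, each $s\in M$ enters $L(X)$ once and leaves it once, both at times at least $s$.

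Adding one element to a poset multiplies the number of antichains by a factor between $1$ and $2$. Therefore $\log I(L(X))$ is a right-continuous step function, say
$$\log I(L(X))=\sum_{j:\ X_j\le X}b_j,$$
where $1\le X_1<X_2<\cdots$ tend to infinity and $|b_j|$ is at most the number of elements entering or leaving at time $X_j$. It follows that
\begin{equation}\label{eq-var}
\sum_j|b_j|X_j^{-\sigma}\le\sum_{s\in M}\big(s^{-\sigma}+(s^*)^{-\sigma}\big)\le2\zeta_T(\sigma).
\end{equation}
By \eqref{eq-prod} and inclusion--exclusion, with $\mu$ the M\"obius function,
$$\log F_T(X)=\sum_jb_j\,\big|\{m\le X/X_j:\ (m,\Pi)=1\}\big|=\sum_j\sum_{d\mid\Pi}b_j\,\mu(d)\left\lfloor\frac{X}{dX_j}\right\rfloor.$$
Define $c_T=\sum_j\sum_{d\mid\Pi}b_j\mu(d)/(dX_j)$. This series converges absolutely, by \eqref{eq-var} with $\sigma=1$. For every $w\ge0$ we have $0\le w-\lfloor w\rfloor\le\min(1,w)\le w^\sigma$. Hence
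$$|\log F_T(X)-c_TX|\le X^\sigma\sum_j|b_j|X_j^{-\sigma}\sum_{d\mid\Pi}d^{-\sigma}\le2X^\sigma\zeta_T(\sigma)^2.\qedhere$$
\end{proof}

\subsection{The asymptotic formula}
We may assume that $0<\delta<1/4$. Put $\sigma=(1+\delta)/2$ and let $N\ge3$. For $1<T\le T(2N)$ we have
$$\log\zeta_T(\sigma)=O\Big(\sum_{h\le2T}h^{-\sigma}\Big)=O(T^{1-\sigma})=O\big((\log N\log\log N)^{1-\delta}\big).$$
The last expression is $o(\log N)$, so
\begin{equation}\label{eq-zeta}
N^\sigma\zeta_T(\sigma)^2=O_\delta(N^{1/2+\delta}).
\end{equation}
Write $a_n=\frac1n\log f(n)$ and take $T=T(2N)$. By \eqref{eq-cut}, Claim~\ref{cl-sieve} and \eqref{eq-zeta}, every integer $n\in[N,2N]$ satisfies $a_n=c_T+O_\delta(N^{-1/2+\delta})$. The constant $c_T$ is the same for all these $n$, so
$$|a_n-a_N|=O_\delta(N^{-1/2+\delta})\qquad\text{for }N\le n\le2N.$$
Applying this with $N,2N,4N,\ldots$ in place of $N$ and summing a geometric series, we get the same bound for all $n\ge N$. Thus $(a_n)$ converges. Its limit is $\log\alpha$ by definition, and $|a_N-\log\alpha|=O_\delta(N^{-1/2+\delta})$. This proves the first assertion of Theorem~\ref{thm-main}.

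\section{An algorithm approximating $\alpha$}\label{sec-alg}
Fix a rational $0<\eta<1/4$. All the implied constants in Section~\ref{sec-max} are effective. So \eqref{eq-cut} and the asymptotic formula provide a computable $C_\eta$ such that
\begin{equation}\label{eq-alg}
\left|\frac1n\log F_{T(n)}(n)-\log\alpha\right|\le C_\eta n^{-1/2+\eta}\qquad\text{for all }n\ge3.
\end{equation}
Given $0<\varepsilon<1$, we proceed as follows.

\medskip
\noindent{\bf Step $1$.} Choose $n=O_\eta(\varepsilon^{-2/(1-2\eta)})$ for which the right-hand side of \eqref{eq-alg} is at most $\varepsilon/4$, and put $T=T(n)$.

\medskip
\noindent{\bf Step $2$.} For each $m\le n$ coprime to $\Pi$, list the poset $L(n/m)$. This takes time polynomial in $n$, as it only requires multiplying integers up to $n$ by the elements of $\cS\cap[1,T]$. There are $O(T^2)$ such elements, since $\sum_{\theta\in\cS}\theta^{-2}$ converges.

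\medskip
\noindent{\bf Step $3$.} Compute each $I(L(n/m))$ by testing all subsets, and multiply these numbers to obtain $F_T(n)$ by \eqref{eq-prod}. Output $F_T(n)^{1/n}$, evaluated to within a factor $e^{\varepsilon/4}$.

\medskip
The output is within a factor $e^{\varepsilon/2}\le1+\varepsilon$ of $\alpha$. With $\sigma=(1+\eta)/2$, estimate \eqref{eq-zeta} gives
$$|L(n/m)|\le|M\cap[n]|\le n^\sigma\zeta_T(\sigma)=O_\eta(n^{1/2+\eta})=O_\eta\big(\varepsilon^{-(1+2\eta)/(1-2\eta)}\big).$$
For $\eta$ small in terms of $\delta$, this is $O_\delta(\varepsilon^{-1-\delta})$. The total number of steps is then $\exp(O_\delta(\varepsilon^{-1-\delta}))$, which completes the proof of Theorem~\ref{thm-main}.

\section{The least element of a maximum primitive set}\label{sec-min}
We now prove Theorem~\ref{thm-min}. We may assume that $n$ is large in terms of $\delta$. For $t>1$, Claim~\ref{cl-bij} and \eqref{eq-tele} give
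\begin{equation}\label{eq-prob}
\PP(\min A>n/t)=\frac{F_t(n)}{f(n)}=\prod_{x\in V(n),\ x\le n/t}(1+\rho(x))^{-1}.
\end{equation}
For $t=(\log n)^{2+\delta}\ge T(n)$, this probability is at least $e^{-1/n}\ge1-1/n$ by \eqref{eq-cut}. This proves the lower bound on $\min A$.

For the upper bound, take $t=(\log n)^{1-\delta}$ and $j=\lfloor\log(2t)/\log(3/2)\rfloor$, so that $2^j\le(2t)^2$. Consider the multiples $x$ of $2^j$ in $(n/(2t),n/t]$. There are at least $n/(2t)^3-1=n^{1-o(1)}$ of them. If $\theta\in\cS$ and $\theta x\le n$, then $\theta<2t$. So $\theta$ is a product of at most $j$ of the numbers $\gamma_p$, and $\theta x$ is an integer. Hence each such $x$ lies in $V(n)$.

Let $B=\{b\in W_x:x\prec b\}$. Then
$$|B|\le|\cS\cap[1,2t]|\le(2t)^{1+\delta}\prod_p(1-\gamma_p^{-1-\delta})^{-1}=O_\delta\big((\log n)^{1-\delta^2}\big).$$
The map $U\mapsto U\cup B$ sends the up-sets of $W_x$ to up-sets containing $B$, and it is at most $2^{|B|}$-to-one. Therefore $\rho(x)\ge2^{-|B|}=n^{-o(1)}$, uniformly for these $x$. By \eqref{eq-prob}, $\PP(\min A>n/t)\le\exp(-n^{1-o(1)})$. Theorem~\ref{thm-min} follows.

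\section{Number of primitive subsets of $[n]$}\label{sec-all}
To prove Theorem~\ref{thm-all}, take $\gamma_p=p$ for every prime $p$. Then $\cS$ is the set of positive integers, $\preceq$ is divisibility, and $V(n)=[n]$. The primitive subsets of $[n]$ are the antichains of this poset. Sending each of them to the set of its multiples in $[n]$ is a bijection onto the up-sets, and it preserves the least element (with $\min\emptyset=\infty$). This replaces Claim~\ref{cl-bij}, and gives $g(n)=I(V(n))$.

Apart from Claim~\ref{cl-bij}, the arguments of Sections~\ref{sec-max}--\ref{sec-min} use only that $\gamma_2=2$ and that $\gamma_p\in\{p,p/2\}$ for odd $p$. They therefore apply unchanged, with $g$ and $\beta$ in place of $f$ and $\alpha$. This proves Theorem~\ref{thm-all}.

\section{Concluding remarks}\label{sec-conclude}
The true order of the error term remains open, and we have no nontrivial lower bound for it. We expect that
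\begin{equation}\label{eq-conj}
\log f(n)=n\log\alpha+O_\delta(n^\delta)\qquad\text{for every }\delta>0,
\end{equation}
and likewise for $g(n)$.

Our proof reduces \eqref{eq-conj} to a question about the least element. Suppose that $a>1$ and that $\PP(\min A>n/(\log n)^a)$ is bounded away from $0$ for large $n$. This can be used in place of \eqref{eq-cut}. The calculation at the end of Section~\ref{sec-max}, with $T=(\log2N)^a$ and $\sigma$ slightly larger than $1-1/a$, then gives the error term $O_\delta(n^{1-1/a+\delta})$. By Theorem~\ref{thm-min}, every $a>2$ has this property and no $a<1$ does. If every $a>1$ has it, then \eqref{eq-conj} holds.

The exponent $2$ comes from the reflection in Claim~\ref{cl-key}, which applies only when $y$ is at most the geometric mean of $x$ and $n$. It would be interesting to prove a bound like \eqref{eq-half} for $y$ as large as $n/(\log n)^{o(1)}$.

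\end{document}
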